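\documentclass{amsart}
\usepackage{amssymb,amsmath}
\usepackage[a4paper,margin=29mm]{geometry}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\newcommand{\NN}{\mathbb{N}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\Sym}{\textnormal{Sym}}
\newcommand{\GL}{\textnormal{GL}}
\newcommand{\tot}{\textnormal{tot}}
\newcommand{\fa}{\mathfrak a}
\newcommand{\fb}{\mathfrak b}
\newcommand{\fh}{\mathfrak h}
\newcommand{\cF}{\mathcal F}
\newcommand{\cE}{\mathcal E}
\newcommand{\cM}{\mathcal M}
\newcommand{\cT}{\mathcal T}
\newcommand{\hA}{\widehat A}
\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\Hom}{Hom}
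\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\tr}{tr}

\title[A Hilbert--Serre Theorem for Symmetric Ideals]{A Hilbert--Serre Theorem for Symmetric Ideals with Any Number of Indices}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study homogeneous ideals in variables $x_i,x_{ij},x_{ijk},\dots$ that are stable under all permutations of the indices, in characteristic zero. Suppose that such an ideal contains every polynomial alternating in $r+1$ indices. We prove that the multiplicities of all irreducible symmetric-group representations, in all degrees and all truncations of the quotient, form a single rational function. The reason is a finite filtration by finitely generated modules over algebras of traces. For radical ideals we prove a converse: the sum of the isotypic Hilbert series is rational if and only if every zero has finitely many twin classes. In that case we read off the growth rate of the invariants from the zero set. For non-radical ideals, polynomial growth alone does not imply rationality.
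\end{abstract}
\maketitle

\section{Introduction}

Symmetry restores much of classical commutative algebra in the ring $K[X]=K[x_1,x_2,\dots]$. Ideals stable under $\Sym(\infty)$ are generated by finitely many orbits \cite{Coh67,AH07,HS12}, and their equivariant Hilbert series are rational \cite{NR17}. The equivariant primes are classified \cite{NS21}, and a theory of modules has been started \cite{NSY25}.

Breloer and Riener \cite{BR26} recently introduced the symmetric and isotypic Hilbert series, which count stable multiplicities of irreducible representations. They proved rationality under a condition on supports and, for the symmetric series, for hook Specht ideals. They conjectured rationality for all nonzero symmetric ideals of $K[X]$. They also asked for three further things: a theory for general graded FI-algebras, a module structure that explains rationality, and a geometric formula for the growth rate.

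General FI-algebras have variables with several indices, and their zero sets consist of infinite graphs, matrices or tensors. The usual tools fail there. Already in $K[x_{ij}]$ the cycles $x_{12}x_{23}\cdots x_{k1}$ generate an ideal that is not generated by finitely many orbits, so divisibility of monomials up to symmetry is not a well partial order. We address the three questions in this generality.

\medskip
\noindent\textbf{The multiplicity series.}
Let $K$ have characteristic $0$, fix $w_1,\dots,w_k\ge0$, and put
\[
R=K\big[x^a_{i_1\dots i_{w_a}}\mid 1\le a\le k,\ \ i_1,\dots,i_{w_a}\ge1\text{ distinct}\big].
\]
Each family $x^a$ has a positive degree. Repeated indices can be modelled by further families, and symmetries of the tensors by linear relations. Let $I\subset R$ be a homogeneous symmetric ideal. Write $R_n$ for the subring in the indices $[n]=\{1,\dots,n\}$, and $I_n=I\cap R_n$.

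For $\lambda\vdash n$, let $c_{\lambda,d}$ be the multiplicity of the irreducible representation $V^\lambda$ in $[R_n/I_n]_d$. The \emph{multiplicity series} is
\[
\cM(R/I;z,t)=\sum_{\lambda,d}c_{\lambda,d}\,z_1^{\lambda_1}z_2^{\lambda_2}\cdots t^d .
\]
Let $\mu(n)\vdash n$ be obtained by lengthening the first row of $\mu$. The isotypic Hilbert series is $H^\mu(R/I;t)=\sum_d(\lim_n c_{\mu(n),d})\,t^d$, and $H^{\Sym}$ is the case of one row. We write $H^{\tot}$ for the sum of the $H^\mu$, with one term for each tail $(\mu_2,\mu_3,\dots)$. Its coefficient at $t^d$ is the number of irreducible summands of $[R_n/I_n]_d$ for large $n$.

Our hypothesis, for an integer $r\geq1$, is the analogue of a Capelli identity:
\begin{enumerate}
\item[$(\ddagger_r)$] Every polynomial that is alternating in $r+1$ indices lies in $I$.
\end{enumerate}
Equivalently, $c_{\lambda,d}=0$ whenever $\lambda$ has more than $r$ rows. Such a condition is needed for $\cM$ to involve only finitely many variables, and it turns out that nothing else is needed.

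\begin{theorem}\label{thm_main}
Let $I\subset R$ be a homogeneous symmetric ideal satisfying $(\ddagger_r)$. Then $I$ is generated by finitely many orbits, and
\[
\cM(R/I;z,t)=\frac{p(z_1,\dots,z_r,t)}{(1-z_1)\prod_{j=1}^s(1-z^{a_j}t^{b_j})}
\]
with $p\in\ZZ[z,t]$, $a_j\in\ZZ_{\geq0}^r$ and $b_j\ge1$. In particular, all $H^\mu(R/I;t)$ and $H^{\tot}(R/I;t)$ are rational.
\end{theorem}

The symmetric limit $\Lambda/I_\infty=\varinjlim\,(R_n/I_n)^{\Sym(n)}$ is an algebra under the disjoint product, with Hilbert series $H^{\Sym}$. We obtain the requested module structure after filtering it.

\begin{theorem}\label{thm_module}
Under $(\ddagger_r)$, the algebra $\Lambda/I_\infty$ has a finite filtration by homogeneous ideals with the following property. Each successive quotient is a finitely generated module over a finitely generated commutative graded algebra of operators, which contains the multiplications by elements of $\Lambda/I_\infty$.
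\end{theorem}

Both theorems come from Theorem~\ref{thm_good}, which treats all finitely generated modules. The special case of one index gives \cite[Conjecture 5.10]{BR26} and the sufficiency part of the rationality criterion in \cite[Conjecture 5.12]{BR26}. Throughout, a \emph{zero} of $I$ may have coordinates in any extension field of $K$.

\begin{corollary}\label{cor_one}
The conclusions of Theorems~\ref{thm_main} and~\ref{thm_module} hold for every nonzero homogeneous symmetric ideal of $K[X]$. They also hold for every homogeneous symmetric ideal of $K[X^1,\dots,X^k]$ each of whose zeros takes finitely many values.
\end{corollary}

\medskip
\noindent\textbf{Radical ideals.}
Two indices are \emph{twins} for a point if their transposition fixes the point. This is an equivalence relation. For $m\ge0$ and $\alpha\ge1$, split the indices into $m$ singletons and $\alpha$ infinite blocks. Let $Z_{m,\alpha}$ be the set of zeros of $I$ over $\overline K$ for which each infinite block lies in a twin class, and different infinite blocks lie in different classes. It is a locally closed subset of a finite-dimensional vector space.

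\begin{theorem}\label{thm_radical}
For a proper homogeneous radical symmetric ideal $I\subset R$, the following are equivalent.
\begin{enumerate}
\item Condition $(\ddagger_r)$ holds for some $r$.
\item $H^{\tot}(R/I;t)$ is rational.
\item The coefficients of $H^{\tot}(R/I;t)$ are polynomially bounded.
\item Every zero of $I$ has finitely many twin classes.
\end{enumerate}
Here, in \textup{(2)}, rational means rational with poles only at roots of unity. When these conditions hold, the pole of $H^{\Sym}(R/I;t)$ at $t=1$ has order
\[
e(I)=\max\{\dim Z_{m,\alpha}+\alpha-1\mid Z_{m,\alpha}\neq\emptyset\}.
\]
\end{theorem}

The restriction on poles in (2) is the usual form of a Hilbert--Serre series, and the converse announced in the abstract is meant in this sense.

\medskip
\noindent\textbf{Earlier work and methods.}
Theorem~\ref{thm_main} is a counterpart of Belov's rationality theorem for relatively free algebras \cite{Bel97}, and our filtration resembles the one in \cite{Pro16}. From that theory we take the idea, due to Razmyslov and Zubrilin \cite{Raz74,Zub95}, that alternating polynomials absorb traces. The finite-dimensional algebra in which we take traces is built like the graph algebras of \cite{FLS07}. The exceptional indices of Subsection~\ref{subsec_exc} generalize the finite parts in the classification of \cite{NS21}.

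Snowden used a bound on the number of rows to study finitely generated twisted commutative algebras \cite{Sno13}. His argument applies to our trace algebras, but not to $R/I$, which need not be finitely generated under the disjoint product. For several indices, topological Noetherianity of certain image closures is proved in \cite{DEFM}. A combinatorial relative of Theorem~\ref{thm_radical} is the rationality theorem of Pouzet and Thi\'ery for structures with a finite monomorphic decomposition \cite{PT13}.

\medskip
\noindent\textbf{Structure of the paper.}
Section~\ref{sec_mult} introduces tame modules and deduces Theorems~\ref{thm_main} and~\ref{thm_module} from a structure theorem. Section~\ref{sec_struct} proves the structure theorem, and Section~\ref{sec_rad} treats radical ideals. Section~\ref{sec_ex} contains examples and a counterexample. Open questions are collected in Section~\ref{sec_open}.

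\section{The Multiplicity Series}\label{sec_mult}

The proof is an induction that changes the ring and passes to modules. It is therefore convenient to use FI-algebras \cite{CEF15,NR19}.

\subsection{Algebras and modules}

For a finite set $S$, let $R_S$ be the polynomial ring with indices in $S$. An \emph{algebra} is a family $A_S=R_S/J_S$, for some ring $R$ as above, where the $J_S$ are homogeneous ideals preserved by injections of sets. An \emph{$A$-module} is a family of nonnegatively graded $A_S$-modules $M_S$, with compatible transition maps for injections.

The images of an element under injections are its \emph{translates}. We write $M_n=M_{[n]}$, and $(f)$ for the ideal generated by the translates of $f$. Ideals and submodules are graded, and chosen elements are homogeneous. Sums, products and intersections are formed separately for each $S$.

A \emph{free} module is a finite direct sum of degree shifts of the modules
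\[
A\langle g\rangle_S=\bigoplus_{[g]\hookrightarrow S}A_S .
\]
The finitely generated modules are the quotients of free modules. For a finite set $D$, the \emph{shift} $(\Sigma^DA)_S=A_{D\sqcup S}$ is an algebra with an action of $\Sym(D)$. If $M$ is finitely generated, then so are $\Sigma^DM$ over $\Sigma^DA$, and $\fa M$ for every finitely generated ideal $\fa$.

By \cite{CEF15}, finitely generated FI-modules over $K$ are Noetherian, closed under tensor products, and representation stable. An $A$-module is therefore finitely generated if and only if it is generated in bounded degree and each graded piece is a finitely generated FI-module.

We say that $M$ has \emph{at most $r$ rows} if this holds for every $\lambda$ occurring in some $M_n$. By Pieri's rule, this means that no nonzero element is alternating in $r+1$ indices. The property passes to subquotients and shifts. If $A$ has at most $r$ rows, then $A\langle g\rangle$ has at most $r+g$.

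\subsection{Colourings and tame modules}

For $f\in A_S$ and $y\in M_T$, the \emph{disjoint product} $f\vee y\in M_{S\sqcup T}$ is the product of their images. For a finite-dimensional vector space $U$, put
\[
M(U)=\bigoplus_{n\ge0}(M_n\otimes U^{\otimes n})_{\Sym(n)} .
\]
We think of the indices as coloured by vectors of $U$. Under $\vee$, the space $A(U)$ is a commutative ring and $M(U)$ is a module over it.

The functor $M\mapsto M(U)$ is exact. By Schur--Weyl duality it replaces $V^\lambda$ by the irreducible $\GL(U)$-module $\mathbf S_\lambda(U)$, which is nonzero exactly when $\lambda$ has at most $\dim U$ rows. So if $M$ has at most $\dim U$ rows, inclusions between subrepresentations of $M$ can be tested in $M(U)$.

\begin{definition}
A finitely generated $A$-module $M$ is \emph{tame} if, for every $U$, the module $M(U)$ has a finite filtration by graded $\GL(U)$-stable $A(U)$-submodules such that each successive quotient $Q$ satisfies the following.
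\begin{enumerate}
\item $Q$ is a finitely generated graded equivariant module over a finitely generated commutative graded $K$-algebra $\cT$ with a polynomial $\GL(U)$-action.
\item Each element of $A(U)$ acts on $Q$ as some element of $\cT$.
\end{enumerate}
An algebra is \emph{good} if all its finitely generated modules are Noetherian and tame.
\end{definition}

Extensions of tame modules are tame. The next section proves the following.

\begin{theorem}\label{thm_good}
Every algebra with boundedly many rows is good.
\end{theorem}

\begin{proof}[Proof of Theorem~\ref{thm_main}]
Let $A_S=R_S/(I\cap R_S)$. It is good, so $I$ is finitely generated by Lemma~\ref{lem_koszul} below.

Take $U=K^r$. The series $\cM$ is the Hilbert series of the space of highest weight vectors in $A(U)$, graded by weight and degree. Passing to highest weight vectors is exact. For each quotient $Q$ of a tame filtration, these vectors form a finitely generated module over the finitely generated algebra of highest weight vectors of $\cT$ \cite{Gro97}. Generators of weight and degree zero act integrally, because the pieces of $Q$ are finite-dimensional, and can be omitted.

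The Hilbert--Serre theorem now gives $\cM=p_0/(q_0q_1)$. Here $q_0$ is a product of factors $1-z^a$ with $a\ne0$, and $q_1$ is a product of factors $1-z^at^b$ with $b\ge1$. By representation stability, $(1-z_1)\cM\in\ZZ[z][[t]]$. Hence $(1-z_1)q_1\cM=(1-z_1)p_0/q_0$ lies in $\ZZ[z][[t]]$ and has bounded degree in $t$. So it is a polynomial.

Setting $z_1=1$ in $(1-z_1)\cM$ gives $\sum H^\mu(R/I;t)\,z_2^{\mu_2}\cdots z_r^{\mu_r}$. Extracting a coefficient, or setting all $z_i=1$, gives a rational function of $t$ with poles only at roots of unity.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm_module}]
Let $u\in A(K)$ be the class of $1\in A_1$. Identifying invariants with coinvariants gives $\Lambda/I_\infty=A(K)/(u-1)$. Multiplication by $u-1$ is injective on every module graded by $n$. So reduction modulo $u-1$ takes a tame filtration of $A(K)$ to a filtration with quotients $Q/(u-1)Q$. These are finitely generated $\cT$-modules.
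\end{proof}

\subsection{Two lemmas}

The first lemma is an analogue of Lewin's observation that graded Noetherian algebras are finitely presented \cite{Lew74}.

\begin{lemma}\label{lem_koszul}
If all finitely generated modules over $A=R/J$ are Noetherian, then $J$ is a finitely generated ideal of $R$.
\end{lemma}

\begin{proof}
Let $P_S$ be the span of the variables of $R_S$. In positive degrees, $J_S/P_SJ_S$ equals $\Tor_1^{R_S}(A_S,K)$. By the Koszul complex, these spaces form a subquotient of the finitely generated $A$-module $A\otimes P$. This subquotient is finitely generated and is killed by the variables, so it lives in bounded degree. Thus $J$ is generated in bounded degree.
\end{proof}

Part (1) of the next lemma is Benson's argument from \cite{Fog01}.

\begin{lemma}\label{lem_finite}
Let $\Gamma$ be a finite group.
\begin{enumerate}
\item If $\Gamma$ acts on a commutative $K$-algebra $B$ and $\fh$ is a stable ideal, then $\fh^{|\Gamma|}\subset\fh^\Gamma B$.
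\item If $\Gamma$ acts on an algebra $A$, then $A^\Gamma$ is an algebra, and finitely generated $A$-modules are finitely generated over $A^\Gamma$.
\end{enumerate}
\end{lemma}

\begin{proof}
Take $b_\gamma\in\fh$ for $\gamma\in\Gamma$. Then $\sum_{\tau\in\Gamma}\prod_{\gamma\in\Gamma}(\tau\gamma b_\gamma-b_\gamma)=0$, since each product has a zero factor. After expanding, the term $\pm|\Gamma|\prod b_\gamma$ is the only one without a factor in $\fh^\Gamma$. This proves (1).

By (1) there is a $d_0$, independent of $S$, such that the ideal of $A_S$ generated by the invariants of positive degree contains all elements of degree at least $d_0$. So $A_S$ is generated over $A_S^\Gamma$ in degrees below $d_0$. That ideal is also generated in uniformly bounded degree, and by Hilbert's averaging argument so is the ring $A_S^\Gamma$. Noetherianity of FI-modules now gives (2).
\end{proof}

\section{Structure of Algebras with Boundedly Many Rows}\label{sec_struct}

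\subsection{Reduction to prime algebras}

A nonzero algebra is \emph{prime} if products of nonzero ideals are nonzero. In a prime algebra, an element $y\in A_S$ is zero if there is a nonzero ideal $\fa$ with $y\fa_{S'}=0$ for all $S'\supset S$. The main work is to prove the following.

\begin{proposition}\label{prop_key}
Let $r\ge1$, and assume that all algebras with at most $r-1$ rows are good. Let $A$ be a prime algebra with injective transition maps whose maximal number of rows is $r$. Then there is a nonzero ideal $\fa$ such that, for every free module $F$ and all submodules $N\subset N'\subset F$:
\begin{enumerate}
\item[(a)] $\fa N$ is finitely generated;
\item[(b)] $N\cap\fb F\subset\fa N$ for some nonzero ideal $\fb$;
\item[(c)] $\fa N'/\fa N$ is tame.
\end{enumerate}
\end{proposition}

\begin{proof}[Proof of Theorem~\ref{thm_good}, assuming Proposition~\ref{prop_key}]
Suppose first that $A_n=0$ for large $n$. Finitely generated modules are then Noetherian. They are also tame: filter $M(U)$ by $n$ and take $\cT=A_n^{\Sym(n)}$. This includes the case of zero rows, and we proceed by induction on the number $r$ of rows.

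\emph{Step 1: algebras with the ascending chain condition on ideals.}
Suppose that such an algebra $A$ has at most $r$ rows and is not good. After passing to a quotient, we may assume that all its proper quotients are good.

If $\fa\fb=0$ with $\fa,\fb\ne0$, then a finitely generated module $M$ is an extension of $M/\fb M$ by $\fb M$. Both are finitely generated over proper quotients, so $A$ would be good. Thus $A$ is prime.

Suppose a nonzero $y$ has a translate that vanishes in $A_n$. Then $(y)$ annihilates the ideal generated by $1\in A_n$, so $A_n=0$, a case already treated. Hence the transition maps are injective, and Proposition~\ref{prop_key} applies.

Let $N\subset F$ be a submodule, and take $\fa$ and $\fb$ from the proposition. By (b), $N/\fa N$ is a quotient of $N/(N\cap\fb F)$, which embeds in the Noetherian module $F/\fb F$. Together with (a), this shows that $N$ is finitely generated. For $M=F/N$, the module $M/\fa\fb M$ is tame because $\fa\fb\neq0$. By (b),
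\[
\fa\fb M\cong\fa\fb F/(\fa N\cap\fa\fb F)\cong\fa(\fb F+N)/\fa N,
\]
which is tame by (c). So $A$ is good, a contradiction.

\emph{Step 2: the chain condition.}
Consider the ideals $J$ of $R$ for which $R/J$ has at most $r$ rows. If one of them is not finitely generated, Zorn's lemma gives a maximal such $J$. Then all ideals of $R/J$ are finitely generated, so $R/J$ is good by Step~1. This contradicts Lemma~\ref{lem_koszul}. Hence Step~1 applies to every algebra with at most $r$ rows.
\end{proof}

We prove Proposition~\ref{prop_key} in two cases, according to whether the disjoint product has zero divisors.

\subsection{Exceptional indices}\label{subsec_exc}

Assume in this subsection that $f_1\vee f_2=0$ for some nonzero $f_1,f_2$. Any nonzero $f\in(f_1)(f_2)$ then satisfies $f\vee f=0$. Fix such an $f\in A_c$. As the transition maps are injective, we may compute in $\bigcup_nA_n$.

A sequence of injections $[c]\to\NN$ is a \emph{sunflower with core} $C\subset[c]$ if the injections agree on $C$ and their images of $[c]\setminus C$, the \emph{petals}, are pairwise disjoint. By the lemma of Erd\H os and Rado \cite{ER60} and the pigeonhole principle, every sufficiently long sequence contains a sunflower of any prescribed length. Likewise, every infinite sequence contains an infinite sunflower.

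\begin{lemma}\label{lem_core}
There are a nonzero $h\in A_{S_0}$ and a nonempty $D\subset S_0$ such that $h\cdot\sigma h=0$ for every permutation $\sigma$ with $\sigma D\ne D$.
\end{lemma}

\begin{proof}
All powers of $(f)$ are nonzero. So there is a $C\subset[c]$ such that the products of translates of $f$ along sunflowers with core $C$ are nonzero, for all lengths. Choose $C$ minimal. It is nonempty because $f\vee f=0$. There is a $k_0\geq2$ such that the product along any sunflower of length $k_0$ with core $C'\subsetneq C$ vanishes.

Let $\cF$ be a finite set of injections $C\to\NN$, and let $D(\cF)$ be the union of their images. Extend each member of $\cF$ to $[c]$ a total of $k$ times, with all petals disjoint from each other and from $D(\cF)$. Let $f(\cF,k)$ be the product of the resulting $k|\cF|$ translates of $f$. Call $\cF$ \emph{alive} if $f(\cF,k)\ne0$ for all $k$.

Singletons are alive. An alive family contains no sunflower of length $k_0$, so alive families have bounded size. Choose an alive $\cF$ for which $D=D(\cF)$ has maximal cardinality.

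If $\sigma D\ne D$, then $\cF\cup\sigma\cF$ is not alive. There are finitely many such families up to permutation, so there is a $k_1$ with $f(\cF\cup\sigma\cF,k_1)=0$ for all of them. Put $h=f(\cF,k)$ with $k\ge k_1+|D|+k_1|\cF|c$.

For each member of $\cF$, select $k_1$ of its factors in $h$ whose petals avoid $\sigma D$. For each member of $\sigma\cF\setminus\cF$, select $k_1$ of its factors in $\sigma h$ whose petals avoid $D$ and the petals selected from $h$. This is possible because an index lies in at most one petal of $h$ and at most one petal of $\sigma h$. The product of the selected factors is $f(\cF\cup\sigma\cF,k_1)=0$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop_key} in the first case]
Put $\fa=(h)$, $m=|D|$ and $\Gamma=\Sym(D)$. Let $\fh\subset\Sigma^DA$ be the ideal generated by the $\Gamma$-orbit of $h$. For a $\Gamma$-equivariant $\Sigma^DA$-module $X$, define the $A$-module $\Ind X$ by
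\[
(\Ind X)_n=\Ind_{\Sym(m)\times\Sym(n-m)}^{\Sym(n)}X_{n-m}.
\]
It has one summand for each $m$-subset $D'\subset[n]$. The functor $\Ind$ is exact and preserves finite generation.

\emph{The ideal $\fa$ is induced.}
We have $\fa_S=\sum_{D'}\fh_{D'}$, where $\fh_{D'}$ is generated by the translates of $h$ that take $D$ to $D'$. By Lemma~\ref{lem_core}, different summands annihilate each other. An element of $\fh_{D'}\cap\sum_{D''\ne D'}\fh_{D''}$ is thus killed by all translates of $h$, and so is zero. Hence the sum is direct.

Put $X=\fh\,\Sigma^DF$. Since $F_S$ is free over $A_S$, we obtain
\begin{equation}\label{eq_ind}
\fa=\Ind\fh,\qquad \fa N=\Ind(\fh\,\Sigma^DN),\qquad \fa^{k+1}F=\Ind(\fh^kX).
\end{equation}

\emph{The number of rows drops.}
The representation induced from $V^\nu\boxtimes V^\lambda$ contains the one whose rows are those of $\nu$ and $\lambda$ together. Since $m\geq1$ and $\Ind\fh\subset A$, the ideal $\fh$ has at most $r-1$ rows.

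Let $y\in(\Sigma^DA)_S$ be alternating in an $r$-subset $T\subset S$. Then $y\,\fh_{S'}^{\Sym(T)}=0$ for all $S'\supset S$, so $y\,\fh_{S'}^{r!}=0$ by Lemma~\ref{lem_finite}(1). For $b\in\fh_S$, the element $yb$ is therefore killed by $\fa^{r!}$: the summand for $D$ kills $y$, and the other summands kill $b$. As $A$ is prime, $yb=0$.

Let $B$ be the quotient of $\Sigma^DA$ by the ideal generated by all such $y$. Then $B$ has at most $r-1$ rows, and $X$ is a finitely generated $B$-module.

\emph{Proof of} (a). The algebra $B$ is good, so $\fh\,\Sigma^DN\subset X$ is finitely generated. Now apply \eqref{eq_ind}.

\emph{Proof of} (b). Let $X_1\subset X$ be the projection of $\Sigma^D(N\cap\fa F)$ to the summand for $D$. Since $\fh$ kills the other summands, $\fh X_1\subset\fh\,\Sigma^DN$.

The Rees algebra $\bigoplus_k\fh^kB\,s^k\subset B[s]$, with $\deg s=1$, is an algebra with at most $r-1$ rows. So it is good, and the submodule $\bigoplus_k(X_1\cap\fh^kX)s^k$ of $\bigoplus_k\fh^kXs^k$ is finitely generated. Hence $X_1\cap\fh^kX\subset\fh X_1$ for some $k$. By \eqref{eq_ind} and symmetry, every component of an element of $N\cap\fa^{k+1}F$ lies in $\fa N$. Take $\fb=\fa^{k+1}$.

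\emph{Proof of} (c). We have $\fa N'/\fa N=\Ind X'$ for a finitely generated equivariant $B$-module $X'$, and
\[
(\Ind X')(U)=\bigoplus_{\nu\vdash m}\mathbf S_\nu(U)\otimes X'_\nu(U),\qquad X'_\nu=\Hom_\Gamma(V^\nu,X').
\]
The ring $A(U)$ acts on the second factors through the natural map $A\to B^\Gamma$. By Lemma~\ref{lem_finite}(2), each $X'_\nu$ is finitely generated over the algebra $B^\Gamma$, which has at most $r-1$ rows. So each $X'_\nu$ is tame, and hence so is $\Ind X'$.
\end{proof}

\subsection{The trace algebra}

The second case needs a universal construction. Let $C$ be the coordinate ring of the affine scheme of commutative, associative, unital algebra structures on $K^r$ together with tensors $\xi^a\in(K^r)^{\otimes w_a}$. Give the coordinates of $\xi^a$ the degree of $x^a$, and all other coordinates degree $0$.

Let $\cE=C\otimes K^r$ be the universal algebra, and let $G=\GL_r$ act by change of basis. Put
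\[
W_S=\cE^{\otimes_CS},\qquad \hA_S=W_S^G .
\]
These are FI-algebras with at most $r$ rows, and $x^a\mapsto\xi^a$ defines a homomorphism $R\to\hA$.

Let $p\in R_{S\sqcup T}$ be a monomial. Let $\sigma$ be a permutation of $S\sqcup T$ each of whose cycles contains at most one element of $S$. Consider the operator $y\mapsto\sigma(py)$ on $W_{S\sqcup T}$. Its partial trace over the factors in $T$ is multiplication by an element $[p,\sigma]\in\hA_S$. Indeed, for a pure tensor $\bigotimes y_j$ in place of $p$, the cycle through $i\in S$ contributes the product of its $y_j$ in position $i$. A cycle inside $T$ contributes the trace of multiplication by the product of its $y_j$.

\begin{lemma}\label{lem_trace}
Let $X$ be a finitely generated $\hA$-module.
\begin{enumerate}
\item $\hA(U)$ is a finitely generated ring, $X(U)$ is a finitely generated module over it, and $X$ is Noetherian.
\item $\hA$ is generated by the translates of finitely many elements $[p,\sigma]$.
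\item Fix $\delta\in\hA_c$, and let $X^{(k)}$ be the submodule generated by $\delta^{\vee k}\vee X$. For every submodule $X_1\subset X$ there is a $k$ with $X_1\cap X^{(k)}\subset(\delta)X_1$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) The ring $W(U)$ is the symmetric algebra over $C$ of $\cE\otimes U$, and
\[
W\langle g\rangle(U)=U^{\otimes g}\otimes\cE^{\otimes_C g}\otimes_CW(U).
\]
The first two claims follow from Hilbert's finiteness theorem for $G$. The third follows because $X$ has boundedly many rows.

(2) By (1) with $U=K^r$, finitely many elements generate $\hA$. It remains to show that the $[p,\sigma]$ span $\hA_S$. By reductivity and the first fundamental theorem for $\GL_r$, this space is spanned by contractions of copies of the multiplication tensor, the unit and the $\xi^a$.

Delete the $\xi^a$ from such a contraction diagram. Each multiplication has one output. So each remaining component is a tree rooted at an element of $S$, or a directed cycle with trees attached. The first kind multiplies some legs of the $\xi^a$, and the second takes the trace of such a product. The contraction is therefore of the form $[p,\sigma]$.

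(3) Put $\mathfrak d=W^{(1)}(U)$, a $G$-stable ideal of $W(U)$. Since $W_{S\sqcup T}=W_S\otimes_CW_T$, we have $W\langle g\rangle^{(k)}(U)=\mathfrak d^k\,W\langle g\rangle(U)$. By the Reynolds operator, the $G$-invariant part of $W\langle g\rangle^{(k)}$ is $\hA\langle g\rangle^{(k)}$.

Apply Hilbert's theorem to the Rees algebra of $\mathfrak d$. It shows that $\bigoplus_k\hA^{(k)}(U)$ is a finitely generated ring, and that $\bigoplus_kX^{(k)}(U)$ is a finitely generated module over it when $X$ is free. The latter property passes to quotients of $X$.

The submodule $\bigoplus_k(X_1\cap X^{(k)})(U)$ is thus finitely generated. For large $k$ this gives
\[
(X_1\cap X^{(k)})(U)\subset\hA^{(1)}(U)\,X_1(U)\subset\big((\delta)X_1\big)(U).
\]
Take $\dim U$ at least the number of rows of $X$.
\end{proof}

\subsection{Absorbing traces}

Assume now that disjoint products of nonzero elements of $A$ are nonzero.

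\begin{lemma}\label{lem_embed}
There are a field $L\supset K$, a commutative $L$-algebra $E$ of dimension $r$, and an embedding of FI-algebras $A_S\subset E^{\otimes_LS}$.
\end{lemma}

\begin{proof}
We first show that $A(U)$ is a domain for $\dim U\ge r$. By the assumption and Schur--Weyl duality, a product of nonzero graded $\GL(U)$-stable subspaces is nonzero. The ring $A(U)$ is a union of finitely generated graded stable subalgebras. In each of them, the minimal primes are graded and stable, and some product of them vanishes. So one of them is zero.

Now let $U$ have basis $v_1,\dots,v_r$, and let $L$ be the fraction field of $A(U)$. Put
\[
E_S=L\otimes_{A(U)}(\Sigma^SA)(U),\qquad E=E_{[1]} .
\]
The $E_S$ form an FI-algebra over $L=E_\emptyset$ with at most $r$ rows. The module $(\Sigma^SA)(U)$ is the part of the domain $A(U\oplus K^S)$ that is multilinear in $S$. So it is torsion-free over $A(U)$, and $A_S\subset E_S$.

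Colouring an index $i\in S$ by $v\in L\otimes U$ defines an $L$-linear map $\partial_{i,v}\colon E_S\to E_{S\setminus i}$. These maps commute with each other, and $\partial_{i,v}$ is linear over $E_{S\setminus i}$.

Some $\lambda$ with exactly $r$ rows occurs in $A$, and $\mathbf S_\lambda(U)$ occurs in $\bigwedge^rU\otimes U^{\otimes(|\lambda|-r)}$. So there is an alternating $y_0\in E_{[r]}$ with $\partial_{1,v_1}\cdots\partial_{r,v_r}y_0\ne0$. By alternation, the same holds for every basis of $L\otimes U$. Hence $\partial_{1,v}\colon E\to L$ is nonzero for each $v\neq0$. We can therefore choose $e_1,\dots,e_r\in E$ dual to the functionals $\partial_{1,v_1},\dots,\partial_{1,v_r}$.

Let $y\in E_S$ and $i\in S$, and write $e_b(j)$ for the translate of $e_b$ to the index $j$. Take new indices $j_1,\dots,j_r$. The alternation of $y\,e_1(j_1)\cdots e_r(j_r)$ over $i,j_1,\dots,j_r$ vanishes. Applying $\partial_{j_1,v_1}\cdots\partial_{j_r,v_r}$ to it gives
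\[
y=\sum_{b=1}^r(\partial_{i,v_b}y)\,e_b(i).
\]
By induction, the products $\prod_{i\in S}e_{b_i}(i)$ span $E_S$. The maps $\partial$ show that they are linearly independent. So multiplication $E^{\otimes S}\to E_S$ is an isomorphism.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop_key} in the second case]
The algebra $E$, its basis and the images of the $x^a$ define a homomorphism $C\to L$. This gives maps $\pi\colon\hA_S\to E^{\otimes S}$ compatible with the maps from $R_S$.

Take $[p,\sigma]$ as above. Let $y\in A_{S'}$, with $S'\supset S$, be alternating in pairwise disjoint $r$-sets $\Delta_j\subset S'\setminus S$, one for each $j\in T$. Identify $j$ with an element of $\Delta_j$, and let $\varepsilon_j$ be the idempotent antisymmetrizer of $\Delta_j$. We claim that
\begin{equation}\label{eq_absorb}
\pi([p,\sigma])\,y=r^{|T|}\Big(\prod_{j\in T}\varepsilon_j\Big)\,\sigma(py).
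\end{equation}
Indeed, $\bigwedge^rE$ is a line. So if an endomorphism $\psi$ of $E$ acts in position $j$, then $\varepsilon_j\psi\varepsilon_j=r^{-1}\tr(\psi)\,\varepsilon_j$. Writing the operator $\sigma\circ p$ as a sum of tensor products of endomorphisms of $E$ gives \eqref{eq_absorb}. Its right side is a homogeneous element, of degree $\deg p+\deg y$, of the ideal $(y)\subset A$.

Choose $k_0\geq1$ with $|S|+|T|\le k_0$ for all the generators in Lemma~\ref{lem_trace}(2). Let $\delta_0\ne0$ be an element of $A$ that is alternating in $r$ indices. Put $\delta=\delta_0^{\vee k_0}\ne0$ and $\fa=(\delta)$.

Every translate of $\delta$ has at least $|T|$ disjoint alternating sets that avoid $S$. By \eqref{eq_absorb}, multiplication by $\pi(\hA)$ preserves $\fa$ and makes it a graded $\hA$-module. Hence $X=\fa F$ is a finitely generated $\hA$-module, and $\fa N$ is an $\hA$-submodule for every $A$-submodule $N\subset F$. We lift $\delta$ to $R$ and also regard it as an element of $\hA$.

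Lemma~\ref{lem_trace}(1) gives (c), with $\cT=\hA(U)$. It also shows that $\fa N=\fa N_0$ for some finitely generated $N_0\subset N$, which gives (a).

For (b), let $X_1$ be the $\hA$-submodule generated by $N\cap X$. Then $\fa X_1=\fa(N\cap X)\subset\fa N$. By Lemma~\ref{lem_trace}(3), $N\cap X^{(k)}\subset\fa N$ for some $k$.

Suppose that the generators of $F$ involve at most $g$ indices each, and put $\fb=(\delta^{\vee(k+g+1)})\neq0$. In any translate of $\delta^{\vee(k+g+1)}$, at least $k+1$ factors avoid the indices of a given translate of a generator. So $\fb F\subset X^{(k)}$, and (b) follows.
\end{proof}

\section{Radical Ideals}\label{sec_rad}

We now prove Theorem~\ref{thm_radical}. We may assume $K=\overline K$, and we put $w=\max(1,w_1,\dots,w_k)$. The implications $(1)\Rightarrow(2)\Rightarrow(3)$ follow from the proof of Theorem~\ref{thm_main}.

\subsection{Finitely many twin classes}

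Assume (4). We claim that there is an $r$ such that every point of every $V(I_n)$ has at most $r$ twin classes.

The failure of two indices to be twins is witnessed by a single variable. So we can renumber the indices of any point to get the following, for all $c$ at once: if the point has at least $c$ twin classes, then so does its restriction to the first $c+w\binom c2$ indices. If the numbers of twin classes were unbounded, an ultraproduct of such points would be a zero of $I$ with infinitely many twin classes. This proves the claim.

A polynomial that is alternating in $r+1$ indices vanishes wherever two of these indices are twins. So it vanishes on $V(I_n)$ and lies in the radical ideal $I_n$. This proves $(4)\Rightarrow(1)$.

\subsection{Infinitely many twin classes}

Let $p$ be a zero of $I$, over a field $\Omega$, with infinitely many twin classes.

\begin{lemma}\label{lem_alt}
For every $c\geq2$ there are a homogeneous polynomial $f$ and an infinite sunflower of translates of $f$, none vanishing at $p$, such that $f$ is alternating in $c$ indices outside the core.
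\end{lemma}

\begin{proof}
Take an infinite set $T$ of pairwise non-twin indices. By Ramsey's theorem we may assume the following for all $j\le\max(c,3)$. Whether a given $\sigma\in\Sym(j)$, acting on an increasing $j$-tuple from $T$, fixes $p$ does not depend on the tuple.

Suppose that a nontrivial permutation of at most $c$ elements of $T$ fixes $p$. Then there are two such permutations whose supports meet in one point. Their commutator is a $3$-cycle, so all even permutations of $T$ fix $p$. On any given variable, $(i\,j)$ acts like $(i\,j)(i'\,j')$ for suitable $i',j'\in T$. So transpositions of $T$ fix $p$, a contradiction.

Thus for each $c$-subset $\Delta\subset T$, the points $\sigma p$ with $\sigma\in\Sym(\Delta)$ are distinct. Some product of $c!-1$ affine functions of single variables is $1$ at $p$ and $0$ at the other points. Hence some monomial with fewer than $c!$ factors has an alternation over $\Delta$ that is nonzero at $p$.

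There are finitely many such alternations up to renumbering. Let $\Delta$ run through infinitely many disjoint sets, and pass to an infinite sunflower.
\end{proof}

We use a theorem of Pouzet \cite{Pou08}. Multiply $\Omega$-valued functions on the finite subsets of an infinite set by
\[
(\phi\psi)(T)=\sum_{T'\subset T}\phi(T')\,\psi(T\setminus T').
\]
Let $\phi$ and $\psi$ be nonzero, each supported on sets of one size. The theorem says that if $\phi\psi=0$, then some finite set meets every set in the supports of $\phi$ and $\psi$. In particular, $\phi\psi\ne0$ if the support of $\phi$ contains infinitely many disjoint sets.

\begin{proof}[Proof of $(3)\Rightarrow(4)$]
Suppose that $p$ exists, and fix $e\geq1$. Apply Lemma~\ref{lem_alt} $e$ times, obtaining $f_1,\dots,f_e$. Here $f_j$ is alternating in $c_j$ indices and has petals of size $q_j$, and we arrange
\[
1<c_1\le q_1<c_2\le q_2<\cdots.
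\]
Let $f_0=1\in A_1$, with one-element petals. Let $D$ be the union of the images of the cores, and put $m=|D|$ and $q=1+\sum q_j$.

After thinning out the sunflowers, all petals are disjoint from each other and from $D$. Colour the indices outside $D$ with $q$ colours, using one colour for each petal position of each $f_j$. The remaining indices are coloured arbitrarily.

Let $v_1,\dots,v_q$ be the basis of $K^q$. For $a\in(\Sigma^DA)_n$, send $a\otimes v_{b_1}\otimes\dots\otimes v_{b_n}$ to the function
\[
T\longmapsto\sum_\iota a_\iota(p).
\]
Here $\iota$ runs over the bijections $[n]\to T$ with $\iota(i)$ of colour $b_i$, and $a_\iota$ is the corresponding translate. This defines a ring homomorphism from $(\Sigma^DA)(K^q)$ to Pouzet's algebra.

Let $\bar f_j$ be $f_j$ with its petal coloured as above. Its image is nonzero on all the petals of $f_j$. By Pouzet's theorem, the product $\bar f_0\cdots\bar f_e$ is not nilpotent.

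Take the $\GL_q$-stable subalgebra generated by the $\bar f_j$, and divide by a minimal prime that avoids this product. The result is a graded domain with a $\GL_q$-action. In it, the representation generated by $\bar f_j$ contains a homogeneous highest weight vector $h_j\ne0$. The weight of $h_0$ is $(1)$, and its degree is $0$. For $j\ge1$, the weight of $h_j$ has between $c_j$ and $q_j$ rows. So these weights are linearly independent.

Consider the products $h_0^{k_0}\cdots h_e^{k_e}$ with $k_1,\dots,k_e\le k$. For all large $n$, they give $(k+1)^e$ distinct irreducible $\Sym(n)$-constituents of $A_{D\sqcup[n]}$. These have at most $q$ rows and lie in degrees $O(k)$.

Each of them occurs in an irreducible $\Sym(m+n)$-summand with at most $q+m$ rows. By the branching rule, such a summand has at most $(q+m)^m$ constituents. So the coefficients of $H^{\tot}$ in degrees $O(k)$ add up to at least $(k+1)^e/(q+m)^m$. Since $e$ is arbitrary, (3) fails.
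\end{proof}

\subsection{The growth rate}

Assume (1)--(4). It remains to show that the coefficients of $H^{\Sym}$ up to degree $d$ add up to $\Theta(d^{e(I)})$.

For $z\in Z_{m,\alpha}$ and $\mathbf n=(n_1,\dots,n_\alpha)$, restrict $z$ to the singletons and to $n_b$ indices from the $b$-th infinite block. This gives a point $z(\mathbf n)\in V(I_n)$, where $n=m+\sum n_b$.

For $f\in R_c$, put $\langle f\rangle=\sum_{\iota\colon[c]\hookrightarrow[n]}f_\iota$. The invariants of degree $d$ are spanned by such sums with $c\le wd$. We have
\[
\langle f\rangle(z(\mathbf n))=\sum_\theta N_\theta(\mathbf n)\,f_\theta(z).
\]
Here $\theta$ runs over the placements of $[c]$ into the blocks and singletons, with each singleton used at most once. The coefficient $N_\theta$ is a product of falling factorials, of total degree at most $c$.

\emph{Upper bound.}
By Theorem~\ref{thm_main}, the translates of some $I_N$ with $N>w$ generate $I$. Take a point of $V(I_n)$ with $n>rN$, and enlarge each twin class of size at least $N$ to an infinite block. The result is a zero of $I$, because its restriction to any $N$ indices is a renumbered restriction of the original point. So the point is, up to renumbering, some $z(\mathbf n)$ with $m\le rN$ and $1\le\alpha\le r$.

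For fixed $n$, an invariant of degree at most $d$ is thus determined modulo $I_n$ by finitely many polynomials in $z\in Z_{m,\alpha}$ and $n_1,\dots,n_{\alpha-1}$, each of degree $O(d)$. These span a space of dimension $O(d^{e(I)})$, uniformly in $n$.

\emph{Lower bound.}
Let $Z$ be an irreducible component of some $Z_{m,\alpha}$, with generic point $z$. Regard the $\langle f\rangle$ as elements of $L=K(Z)(n_1,\dots,n_\alpha)$. Let $L_0$ consist of the elements of $L$ that are algebraic over the field they generate over $K$. We claim that $L_0=L$.

We use the following observation twice. Suppose that elements $\phi_\theta\in L$ satisfy $\sum_\theta N_\theta\phi_\theta^k\in L_0$ for all $k\geq0$. Then $\sum_\theta N_\theta/(1-\phi_\theta s)$ lies in $L_0(s)$. No nonempty sum of the $N_\theta$ vanishes, so its poles show that all $\phi_\theta$ lie in $L_0$. Applying this to the powers of a variable gives $K(Z)\subset L_0$.

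Next let $\theta_0$ be a placement of $[c]$ that uses all singletons and $w$ indices from each infinite block. Placing one further index in block $b$ gives a point of $V(I_{c+1})$ over $K(Z)$. These $\alpha$ points are distinct. Otherwise, for some $b\ne b'$, replacing an index in one of these blocks by a new index in the other would never change a coordinate of $z$. Any exchange of two indices is achieved by at most three such replacements, so the two blocks would lie in one twin class.

Choose $g\in K(Z)\otimes R_{c+1}$ equal to $1$ at the $b$-th point and $0$ at the others. For $\iota\colon[c]\hookrightarrow[n]$, the sum $\sum_{j\notin\iota([c])}g_{(\iota,j)}(z)$ depends only on the placement $\theta$ of $\iota$. Call it $\phi_\theta$. Each $\sum_\theta N_\theta\phi_\theta^k$ is a $K(Z)$-linear combination of elements $\langle f\rangle$. Hence $n_b-w=\phi_{\theta_0}\in L_0$, which proves the claim.

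There are thus $e=\dim Z+\alpha-1$ homogeneous invariants $\langle f_1\rangle,\dots,\langle f_e\rangle$ that are algebraically independent over $K(n)$. Any finite set of monomials in them remains linearly independent, as polynomials in $z,n_1,\dots,n_{\alpha-1}$, after specializing $n$ to a large integer. For large $n$, these polynomials are determined by their values at the points $z(\mathbf n)$. So the monomials are linearly independent modulo $I_n$. This gives a lower bound of order $d^e$. It also shows that $e(I)$ is finite, and completes the proof of Theorem~\ref{thm_radical}.\qed

\section{Examples and a Counterexample}\label{sec_ex}

\begin{proof}[Proof of Corollary~\ref{cor_one}]
A nonzero symmetric ideal of $K[X]$ contains a Vandermonde determinant, say in $r+1$ variables \cite{MRV21}. A polynomial that is alternating in $r+1$ indices is divisible by the corresponding Vandermonde determinant. So $(\ddagger_r)$ holds.

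Now take $k$ sets of variables. If $I\cap K[X^j]=0$, then some prime containing $I$ meets $K[X^j]$ trivially, and it gives a zero with infinitely many values. So every $I\cap K[X^j]$ is nonzero, and $R_n/I_n$ is a quotient of a tensor product of $k$ representations with at most $r$ rows, for some $r$. The irreducibles with at most $r$ rows are the constituents of $(K^r)^{\otimes n}$. Hence $(\ddagger_{r^k})$ holds.
\end{proof}

For the ideal of sequences with at most $r$ values, Theorem~\ref{thm_radical} gives $e(I)=2r-1$. This agrees with the formula in \cite[Theorem 4.1]{BR26}. The analogue for two indices is the following.

\begin{example}
Let $I\subset K[x_{ij}\mid i\ne j]$ be the ideal of all points $x_{ij}=z_{\kappa(i)\kappa(j)}$, where $z$ is a symmetric $r\times r$ matrix and $\kappa\colon\NN\to[r]$. Then $\Lambda/I_\infty$ is the algebra spanned by the partition functions
\[
\sum_{\kappa\colon V(\Gamma)\to[r]}\ \prod_{i\in V(\Gamma)}a_{\kappa(i)}\prod_{ij\in E(\Gamma)}z_{\kappa(i)\kappa(j)},\qquad a_1+\dots+a_r=1,
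\]
of loopless multigraphs $\Gamma$ in the general spin model with $r$ states. So the number of linearly independent partition functions of graphs with $d$ edges has a rational generating function. Its pole at $t=1$ has order $\binom{r+1}2+r-1$.
\end{example}

\begin{example}\label{ex_match}
In Theorem~\ref{thm_radical} one cannot replace $H^{\tot}$ by the individual $H^\mu$. Take a variable $y$ without index and the relations
\[
x_{ij}=x_{ji},\qquad x_{ij}^2=yx_{ij},\qquad x_{ij}x_{ik}=0\quad(j\neq k).
\]
The quotient is reduced, and its basis consists of the matchings multiplied by powers of $y$. So $A(U)$ is the polynomial ring on $Ky\oplus U\oplus S^2U$, and every $H^\mu$ is rational. But an infinite matching is a zero with infinitely many twin classes.
\end{example}

Finally, we show that a bound on the rows cannot be weakened to a hook condition, and that Theorem~\ref{thm_radical} needs the ideal to be radical.

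\begin{proposition}\label{prop_counter}
There is a homogeneous symmetric ideal of $K[x_{ij}\mid i\ne j]$ with the following properties. Its only zero is the origin, all constituents of the quotient satisfy $\lambda_5\le2$, the coefficients of $H^{\tot}$ are polynomially bounded, and $H^{\Sym}$ is not rational.
\end{proposition}

\begin{proof}
Let $E$ be the supercommutative algebra over $K[\epsilon]/(\epsilon^2)$ with even basis elements $1,u,v,\omega$ and odd basis elements $\theta,\eta$. Its products are $uv=(1+\epsilon)\omega$ and $\eta\theta=-\theta\eta=\omega$, and all other products of basis elements different from $1$ vanish. Let $I$ be the kernel of the map
\[
x_{ij}\longmapsto u_iv_j+\theta_i\eta_j
\]
to the tensor powers of $E$. It contains $x_{ij}^2$. It is homogeneous for the in-degree and the out-degree at each index.

The image of a polynomial of degree $d$ is a combination of tensors with at most $2d$ factors different from $1$. By \cite{BeRe87}, the $j$-th tensor power of a superspace of dimension $3|2$ has polynomially many irreducible summands, all with $\lambda_4\le2$. Pieri's rule now gives the first three properties for every ideal containing $I$.

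The cycle $c_k=x_{12}x_{23}\cdots x_{k1}$, for $k\ge2$, maps to
\[
\big((1+\epsilon)^k-1\big)\,\omega_1\cdots\omega_k=k\epsilon\,\omega_1\cdots\omega_k .
\]
So cycles are nonzero modulo $I$, while products of two cycles are zero. For $P\subset\{2,3,\dots\}$, let $I^P$ be generated by $I$ and the orbits of the $c_k$ with $k\in P$. A monomial with the multidegree of $c_l$ is a product of disjoint cycles. So $c_l\in I^P$ if and only if $l\in P$.

Let $l$ be the least element on which $P$ and $P'$ differ, say $l\in P'$. In degree $l$ we have $I^P\subset I^{P'}$, and the quotient is the permutation module on $l$-subsets. Hence the two symmetric Hilbert series differ. We obtain uncountably many series with integer coefficients, and only countably many of them can be rational.
\end{proof}

\section{Conclusion and open questions}\label{sec_open}

A bound on the number of rows gives a Hilbert--Serre theorem for symmetric ideals with any number of indices. For radical ideals, this bound is equivalent to polynomial growth of the total multiplicities and to a condition on the zeros. We have no such characterization for non-radical ideals. Is polynomial growth of $H^{\tot}$ always equivalent to a hook condition?

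The ideal in Proposition~\ref{prop_counter} is found by a counting argument, which does not produce a finitely generated example. We do not know whether a finitely generated symmetric ideal satisfying a hook condition can have an irrational symmetric Hilbert series.

Example~\ref{ex_match} shows that each $H^\mu$ can be rational without $(\ddagger_r)$. It would be interesting to know whether, for every radical symmetric ideal, polynomial growth of $H^{\Sym}$ implies its rationality. This would be an algebraic counterpart of the question on profiles studied in \cite{PT13}.

\end{document}
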